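\documentclass[aps,prb,preprint,amsmath,amssymb]{revtex4-2}
\newcommand{\n}{\hat{n}}
\newcommand{\tr}{\mathrm{tr}\,}

\begin{document}

\title{Absence of a spin liquid between the N\'eel and helical states of the
Frustrated Quantum Heisenberg Antiferromagnet at large spin}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The N\'eel and helical states of the $J_1-J_2-J_3$ Heisenberg antiferromagnet
on a square lattice are commonly believed to be separated by a disordered phase
for every finite spin $S$. It is shown, in an expansion controlled by $1/S$,
that this phase is absent when $S$ is large. The one loop scaling equations are
derived for all the marginal couplings allowed by the square symmetry. It is
proven that, at every point of the classical critical line with $J_3>0$, they
drive the quartic term in the energy of a helix negative while the coupling
constant is still of order $1/S$. The transition is therefore direct and of
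first order. The ordered moment stays proportional to $S$ on both sides, the
spin stiffness never vanishes, and the pitch jumps by an amount which is
exponentially small in $S$.
\end{abstract}

\maketitle

\section{Introduction}

Frustration can soften the spin waves of a two dimensional antiferromagnet so
much that their zero point motion diverges. It has long been thought that this
produces a spin liquid however large the spin is \cite{chandra,ioffe}. The
standard example is the $J_1-J_2-J_3$ model on the square lattice, with all
$J_i\ge0$, at zero temperature. Its classical N\'eel state turns continuously
into a helix across the {\em Classical Critical Line (CCL)}
$J_1-2J_2-4J_3=0$, $0<J_3\le J_1/4$, where the spin stiffness vanishes
\cite{moreo,chubukov}.

Ioffe and Larkin \cite{ioffe} found that the $\sigma$ model with zero stiffness
flows to strong coupling. Ferrer \cite{ferrer} combined their Renormalization
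Group (RG) analysis with Spin Wave Theory. He argued that fluctuations displace
the {\em CCL} to a {\em Quantum Critical Plane (QCP)}, that the two ordered
states cannot coexist, and that a disordered region separates them for any $S$.
Later work has described that region
\cite{capriotti,kharkov,obrien}, and the mechanism still guides the search for
spin liquids \cite{schmoll}. O'Brien and Fradkin \cite{obrien} remark that the
scaling argument does not exclude a direct first order transition (see also
Ref.~\cite{capriotti}), but their large-$N$ solution again has an intermediate
phase. A first order transition at large $S$ is known at the end point $J_3=0$
\cite{chubukov,kruger}. One also appears for $J_3>0$ in Schwinger boson mean
field theory, where it was attributed to the incorrect Goldstone spectrum of
that approximation \cite{ferrer}.

The perturbative scaling equations of Refs.~\cite{ferrer,obrien} follow only
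the terms of the action which are bilinear in the N\'eel field. Three other
terms, quartic in its gradients, are also marginal. They were included at
$N=\infty$ in Ref.~\cite{obrien}, and a term of this kind is important in
frustrated ferromagnetic chains \cite{balents}. For a rotationally invariant
$\sigma$ model their one loop flow is known from high energy physics, where it
was noticed that asymptotic freedom holds only on particular trajectories
\cite{anagnostopoulos,yan}. To our knowledge, the flow has not been obtained
with square symmetry, nor used to decide the phase diagram of the magnet.

We do both in this paper. Our results are the following:
\begin{enumerate}
\item We obtain the complete one loop scaling equations along the whole
{\em CCL}.
\item We prove that the coefficient of $q^4$ in the energy of a helix of pitch
$q$ always changes sign after the coupling constant has grown by a finite
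factor $e^{s_*}$. The number $s_*$ depends on $J_3/J_1$ but not on $S$. No other
texture becomes unstable earlier.
\item For fixed $J_3>0$ and large enough $S$ there is therefore no disordered
phase. The N\'eel state jumps to a helix by the Coleman--Weinberg mechanism
\cite{cw}, at a positive value of the stiffness. The ordered moment at the
transition is $Se^{-s_*}$ to leading order.
\end{enumerate}
The second point is an exact statement about the scaling equations. Its
application to the spin model relies on the usual semiclassical action and on
RG improved perturbation theory, which we use only where the coupling constant
is of order $1/S$.

\section{Long wavelength action of the $J_1-J_2-J_3$ model}

We set the lattice spacing to one and measure wave vectors from $(\pi,\pi)$. On
the {\em CCL}, a classical helix of small pitch $\vec k$ costs an energy
$S^2\epsilon(k)/2$ per site, with
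$\epsilon=J_3(k_x^4+k_y^4)+J_2k_x^2k_y^2$. This equals $J_3k^4$ along the
lattice axes and $J_1k^4/8$ along the diagonals. When $J_3>J_1/8$ we rotate the
coordinates by $45^\circ$, so that $x$ and $y$ are always the soft directions.
Then
\begin{equation}
\epsilon(k)=\alpha k^4+4\gamma k_x^2k_y^2,\qquad
\alpha=\min(J_3,J_1/8),\qquad
\beta\equiv\alpha+\gamma=\max(J_3,J_1/8).
\end{equation}

Let $\n$ be the unit N\'eel vector, $e_i=\partial_i\n$ and
$G_{ij}=e_i\cdot e_j$. We define
\begin{equation}
t=G_{xx}+G_{yy},\quad d_1=G_{xx}-G_{yy},\quad d_2=2G_{xy},\quad
w=\n\cdot(e_x\times e_y),
\end{equation}
which satisfy $t^2=d_1^2+d_2^2+4w^2$. Up to total derivatives, there are five
terms with four gradients which are invariant under $O(3)$ and under the point
group. Two are bilinear in $\n$, and the other three are $t^2$, $d_2^2$ and
$w^2$. The most general Euclidean action with relevant and marginal terms is thus
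\begin{eqnarray}
{\cal S}&=&\frac{Z}{2}\int d\tau\,d^2x\left\{\chi(\partial_\tau\n)^2
+S^2\left(r\,t+W+Q\right)\right\},\label{action}\\
W&=&\alpha(\nabla^2\n)^2+4\gamma(\partial_x\partial_y\n)^2,\nonumber\\
Q&=&(U-\alpha)\,t^2+(V-\gamma)\,d_2^2+4Xw^2.\nonumber
\end{eqnarray}
Integrating out the uniform magnetization gives $\chi=1/8J_1$
\cite{ioffe,kharkov}. The exchange energy is bilinear in the spins, so $Q$
vanishes at the lattice scale. The initial conditions are
\begin{equation}
Z=1,\qquad U=\alpha,\qquad V=\gamma,\qquad X=0,\label{initial}
\end{equation}
up to corrections of order $1/S$.

The spin stiffness is $\rho=ZS^2r$. Classically $r=J_1-2J_2-4J_3$. Short
wavelength fluctuations add a term of order $1/S$, which is the tilt of the
{\em QCP} \cite{ferrer}. We absorb it in the initial value $r_0$, which then
measures the distance to the {\em QCP}. Berry phases enter only through
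hedgehogs \cite{haldane}. These have an action of order $S$ and play no role in
the weakly coupled ordered states that we will find.

Let $h_0$ and $h_2$ be the parts of $\nabla^2\n$ and $2\partial_x\partial_y\n$
which are perpendicular to $\n$. The parallel parts are $-t\n$ and $-d_2\n$, so
that
\begin{equation}
r\,t+W+Q=r\,t+Ut^2+\left[\alpha h_0^2+\gamma h_2^2+Vd_2^2+4Xw^2\right].
\label{squares}
\end{equation}
The helix $\n=(\cos qx,\sin qx,0)$ has $t=q^2$ and makes the bracket vanish.
Hence $U$ is the quartic coefficient of its energy, and a continuous transition
requires $U\ge0$. The couplings $V$ and $X$ decide whether any other texture can
do better than the helix.

\section{Scaling Analysis}

\subsection{Scaling equations}

We integrate out the modes with $e^{-l}<k<1$ at all frequencies. Let $\theta$ be
the direction of $\vec k$, $c_1=\cos2\theta$ and $c_2=\sin2\theta$. On the unit
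circle $\epsilon=\alpha c_1^2+\beta c_2^2$. We denote by $\langle\ldots\rangle$
the average over this circle with weight $\epsilon^{-1/2}$, and define
\begin{equation}
P=\langle c_1^2/\epsilon\rangle,\qquad R=\langle c_2^2/\epsilon\rangle,\qquad
M=P+R=\frac{E(\mu)}{\alpha K(\mu)}.
\end{equation}
Here $K$ and $E$ are the complete elliptic integrals with parameter
$\mu=\gamma/\beta$. The coupling constant $g$ is the mean square fluctuation of
one transverse component of $\n$ per unit $l$:
\begin{equation}
g=\frac{1}{4\pi ZS\sqrt{\chi}}\oint\frac{d\theta}{2\pi\sqrt{\epsilon}}
=\frac{g_0}{Z},\qquad
g_0=\frac{K(\mu)}{2\pi^2S}\sqrt{\frac{8J_1}{\beta}}.\label{g}
\end{equation}

We use the variable $s$ defined by $ds=g\,dl$, and write a prime for $d/ds$. The
one loop calculation is done in appendix A. It leaves $\chi$, $\alpha$ and
$\gamma$ unchanged and gives $Z'=-Z$. Therefore
\begin{equation}
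Z=e^{-s}=1-g_0l,\qquad g=g_0e^{s}.\label{charge}
\end{equation}
This is the Ioffe--Larkin flow, which reaches strong coupling at $l=1/g_0$. Each
shell multiplies $\langle\n\rangle$ by $1-g\,dl$. If the flow stops at $s$, the
ordered moment is
\begin{equation}
m=Se^{-s}.\label{moment}
\end{equation}
The other couplings obey
\begin{eqnarray}
U'&=&\alpha-U-M\left[(2U+V)^2+(U+X-\alpha)^2\right]
-P\left[(U-V)^2+X^2\right],\label{U}\\
V'&=&\gamma-V+P\left[(U-V)^2+X^2\right]
-R\left[(U+2V)^2+(X+\gamma-V)^2\right],\label{V}\\
X'&=&X+2U+2\alpha\gamma P+P\left[(X-U)^2+V^2\right]
-2R(U+V)(\gamma+X),\label{X}\\
r'&=&-M(3U+V+X-\alpha)\,r.\label{r}
\end{eqnarray}
The spin does not appear in these equations. Thus $U$, $V$ and $X$ change by
amounts of order one while $g$ doubles, and they cannot be neglected however
large $S$ is. On the other hand, $g=O(1/S)$ on any bounded interval of $s$, so
that higher loops are negligible there.

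\subsection{Solution of the flow}

We need two properties of the coefficients. The first follows from their
definition:
\begin{equation}
\alpha P+\beta R=1,\qquad\mbox{or}\qquad \alpha M=1-\gamma R\le1.\label{sum}
\end{equation}
For the second, note that the derivative of $c_1c_2\epsilon^{-1/2}$ with respect
to $2\theta$ is $(\alpha c_1^2/\epsilon-c_2^2)\epsilon^{-1/2}$. Hence
$\alpha P=\langle c_2^2\rangle$ and $\beta R=\langle c_1^2\rangle$. The weight
lies between $\beta^{-1/2}$ and $\alpha^{-1/2}$, so the ratio of these two
averages is at least $\sqrt{\alpha/\beta}$. This gives
\begin{equation}
\alpha P^2\ge\beta R^2,\label{ineq}
\end{equation}
with equality only for $\gamma=0$.

\medskip
\noindent{\bf Proposition.} {\em For every $\alpha>0$ and $\gamma\ge0$, the
solution of equations (\ref{U})--(\ref{X}) with initial conditions
(\ref{initial}) has a finite $s_*>0$ at which $U$ changes sign for the first
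time. For $0<s\le s_*$ one has $X>0$. On the same interval $V>0$ if $\gamma>0$,
and $V=0$ if $\gamma=0$.}
\medskip

The proof has three steps.

(1) {\em Sign of $V$.} At $V=0$, equations (\ref{V}) and (\ref{sum}) give
\begin{equation}
V'=\alpha\gamma M-2\gamma RX+(P-R)(X^2+U^2).
\end{equation}
If $\gamma=0$ this vanishes identically, and $V$ stays zero. If $\gamma>0$, then
(\ref{ineq}) implies $P>R$ and
\[
\gamma^2R^2-\alpha\gamma M(P-R)=\gamma(\beta R^2-\alpha P^2)<0 .
\]
The quadratic in $X$ then has no real root, so $V'>0$ at $V=0$. Since $V$ starts
positive, it cannot reach zero.

(2) {\em Sign of $X$.} With the help of (\ref{sum}), equation (\ref{X}) becomes
\[
X'=(1-2MU)X+2\alpha MU+PU^2+2\alpha\gamma P+PX^2
+\left[PV^2-2RV(\gamma+X)\right].
\]
We minimize the bracket over $V$ and then use (\ref{ineq}):
\[
PV^2-2RV(\gamma+X)\ge-\frac{R^2}{P}(\gamma+X)^2
\ge-\frac{\alpha P}{\beta}(\gamma+X)^2\ge-P(\alpha\gamma+X^2).
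\]
The last step is the identity
$\beta(\alpha\gamma+X^2)-\alpha(\gamma+X)^2=\gamma(\alpha-X)^2$. We obtain
\begin{equation}
X'\ge(1-2MU)X+2\alpha MU+\alpha\gamma P.\label{Xbound}
\end{equation}
The inhomogeneous term is positive at $s=0$ and is not negative while $U\ge0$.
Hence $X>0$ for $s>0$, as long as $U$ has not become negative.

(3) {\em Change of sign of $U$.} Suppose that $U\ge0$ for as long as the
solution exists. Equations (\ref{U}) and (\ref{V}) give
$(U+V)'\le\beta-(U+V)$, so $U$ and $V$ are bounded. In the sum of (\ref{U}) and
(\ref{X}) the terms $PX^2$ cancel, and $(U+X)'\le X+\mbox{const}$. The solution
therefore exists for all $s$. Equation (\ref{U}) also gives
\begin{equation}
U'\le\alpha-U-4MU^2-PX^2.\label{Ubound}
\end{equation}
For $u=MU$ this implies $u'\le1-u-4u^2$, which is at most $-1/25$ when
$u\ge2/5$. So $u\le2/5$ from some finite $s$ on. From there on (\ref{Xbound})
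gives $X'\ge X/5$, and $X$ grows without bound. Then $U'\to-\infty$ by
(\ref{Ubound}), which contradicts $U\ge0$. This completes the proof.

\subsection{The transition}

Consider a static texture whose gradients are of order $q$. The logarithms in
its zero point energy are summed by evaluating (\ref{squares}) with the
couplings at $s(q)$, where $e^{-s(q)}=1-g_0\ln(1/q)$. What is left is of relative
order $g$ \cite{cw}.

Choose $s_1$ slightly larger than $s_*$ and independent of $S$, such that $U<0$
on $(s_*,s_1]$ while $V$ and $X$ keep their signs. For $s\le s_1$ the bracket in
(\ref{squares}) is not negative. A helix makes it vanish and can have any value
of $t$. The minimum of the energy is therefore a helix, or the N\'eel state
$q=0$.

No other texture with the same constant $t>0$ is degenerate with the helix.
Indeed, $w=0$ gives $e_i=v_i\,e$, where $e$ is a unit tangent vector. The
conditions $\partial_xe_y=\partial_ye_x$ and $h_0=0$ then say that $e$ is
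parallel transported and that $\vec v$ has neither curl nor divergence. Since
$|\vec v|$ is constant, so is $\vec v$. For $\gamma>0$ the condition $d_2=0$
aligns it with $x$ or $y$.

The energy of the helix, measured from that of the N\'eel state, is
\begin{equation}
{\cal E}(q)=\frac{ZS^2}{2}\left[r_0\,\zeta\,q^2+\bar U q^4\right],\qquad
\bar U=U(s(q))+O(1/S).\label{energy}
\end{equation}
Here $\zeta=r/r_0$ follows from (\ref{r}) and is positive and of order one on
$[0,s_1]$. Some helix has negative energy precisely when $r_0$ is smaller than
\begin{equation}
r_c=\max_{s(q)\le s_1}\left(-\bar Uq^2/\zeta\right).\label{rc}
\end{equation}
By the Proposition, $r_c>0$ for large $S$. The factor $q^2$ decreases with $s$
at a rate proportional to $S$, so the position $q_c$ of the maximum satisfies
$s(q_c)\to s_*$ as $S\to\infty$. To leading order in $S$,
\begin{equation}
\ln\frac{1}{q_c}=\frac12\ln\frac{\alpha}{r_c}=\frac{1-e^{-s_*}}{g_0}.
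\label{qc}
\end{equation}
(If $U$ should touch zero before $s_*$ without changing sign, the $1/S$ terms
could place the maximum at that earlier zero. The argument then holds with this
smaller value of $s_*$.) We now check that the state on each side of $r_c$ is
ordered.

For $r_0>r_c$ the N\'eel state has the lowest energy. The stiffness stops the
logarithmic flow at $k^2\sim r/\alpha$. By (\ref{qc}), this happens at
$s\le s_*+o(1)$, where $g=O(1/S)$. At longer wavelengths the spin waves are
linear, and a small coupling constant flows to zero \cite{chn}.

For $r_0<r_c$ a helix has the lowest energy. Its pitch is at least $q_c$,
because the coefficient of $r_0$ in (\ref{energy}) increases with $q$. The flow
stops at $k\sim q$, again at $s\le s_*+o(1)$. We show in appendix B that the
spin waves of this helix are stable, and that those with $k\lesssim q$ change
the moment by a fraction which vanishes as $S\to\infty$.

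It remains to ask whether the modes beyond $s_1$, where our equations eventually
fail, could produce a state of still lower energy. For $r_0\ge r_c/2$ these
modes are weakly coupled in the N\'eel state, as we have just seen. For
$r_0<r_c/2$, the helix of pitch $q_c$ already gains an energy of order
$S^2(r_c-r_0)q_c^2$. The energy density available to the modes with
$k<q_1$, where $s(q_1)=s_1$, is at most of order
$S^2(|r_0|q_1^2+J_1q_1^4)$. This is smaller by a factor which is exponential in
$S$.

We conclude that the ground state passes directly from the N\'eel state to a
helix of pitch $q_c>0$. By (\ref{moment}), on both sides of the transition
\begin{equation}
\lim_{S\to\infty}\frac{m}{S}=e^{-s_*}>0.\label{result}
\end{equation}

More detailed formulas follow when the zero of $U$ is simple, that is, when
$b=-U'(s_*)>0$. We prove this near $J_3=J_1/8$ in appendix C and for small $J_3$
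in section IV. We have not proven it for every $J_3$, and it was not needed
above. For a simple zero the $1/S$ corrections shift $s_*$ by $O(1/S)$, which
only changes $q_c$ by a constant factor. Near the zero we can write
$\bar U=bg_*\ln(q/q_0)$, with $g_*=g_0e^{s_*}$, and
\begin{equation}
{\cal E}(q)=\frac{\rho}{2}\,q^2+\frac{bg_0S^2}{2}\,q^4\ln\frac{q}{q_0}.
\end{equation}
The conditions ${\cal E}=d{\cal E}/dq=0$ give $q_c=q_0e^{-1/2}$ and the
stiffness of the N\'eel state at the transition,
\begin{equation}
\rho_c=\frac12\,b\,g_0S^2q_c^2 .
\end{equation}
The helix survives as a local minimum up to $\rho=2e^{-1/2}\rho_c$. At
$\rho=\rho_c$ the flow stops at $k\sim q_c$ in the helix and at
$k\sim q_c/\sqrt S$ in the N\'eel state. For $\gamma>0$, equations
(\ref{charge}) and (\ref{moment}) then give the jump of the moment:
\begin{equation}
m_{\rm helix}-m_{\rm Neel}
=\frac{K(\mu)}{4\pi^2}\sqrt{\frac{8J_1}{\beta}}\;\ln S+O(1).
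\end{equation}

\subsection{Discussion}

We can now compare our results with the earlier picture:
\begin{itemize}
\item The tilt of the {\em QCP} and the use of a single action for both ordered
states \cite{ferrer} remain correct. They do not forbid coexistence, because the
energy ${\cal E}(q)$ which follows from that action has two minima.
\item The spin liquid was expected for $|r_0|\lesssim J_1e^{-2/g_0}$. Up to
subleading factors, $r_c$ exceeds this width by $\exp(2e^{-s_*}/g_0)$. The whole
window, including the {\em QCP}, lies inside the helical phase.
\item The effect is absent at $N=\infty$. Each additional component of $\n$ adds
$-Q-\langle\Sigma^2/\epsilon\rangle$ to $Q'$, where $\Sigma$ is linear in $Q$
(appendix A). If only these terms are kept, $Q$ remains zero and $U=\alpha$ at
all scales. The terms which drive $U$ through zero are of relative order $1/N$.
\item The expansion requires at least $g_0e^{s_*}\ll1$, and $g_0\simeq0.53/S$
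for $J_2=0$. It says nothing against the disordered phases found numerically for
small spin \cite{kharkov,liu}. It does imply that they terminate at a finite
value of $S$, which we cannot compute.
\end{itemize}

\section{Approach to the $J_1-J_2$ model}

The flow can be solved in closed form when $J_3\ll J_1$, the limit $S\to\infty$
being taken first. Here $\alpha=J_3\ll\beta=J_1/8$. We have $E(\mu)\to1$, while
$K(\mu)$ grows only as $\frac12\ln(\beta/\alpha)$. Since $R\le1/\beta$, it
follows that $P\simeq M\simeq1/(\alpha K)\gg R$. As long as $U$, $X$ and
$V-\beta$ are of order $\alpha$, the terms $MV^2$ and $PV^2$ dominate equations
(\ref{U})--(\ref{X}):
\begin{equation}
U'\simeq-2M\beta^2,\qquad V'\simeq X'\simeq M\beta^2 .
\end{equation}
Thus $U$ has a simple zero at $s_*\simeq\alpha^2K/2\beta^2$. By then $V$ and $X$
have changed by only $\alpha/2$, so the approximation is consistent. Since
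$g_0=4K/\pi^2S$, the elliptic integral cancels in (\ref{qc}):
\begin{equation}
\ln\frac1{q_c}\simeq8\pi^2S\left(\frac{J_3}{J_1}\right)^2 .
\end{equation}
The transition becomes more strongly discontinuous as $J_3$ decreases. An
extrapolation gives $q_c\sim1$ at $J_3\sim J_1/\sqrt S$, where the gradient
expansion fails. This suggests that our transition joins the first order
transition of the $J_1-J_2$ model \cite{chubukov,kruger}, although the junction
is outside the range of the calculation.

\section{Conclusion}

We have reexamined the boundary between the N\'eel and helical states of the
$J_1-J_2-J_3$ model, keeping every marginal coupling of the long wavelength
action. The soft spin waves increase the coupling constant, as was known. They
also reduce the quartic energy of the helix, and at large $S$ this second effect
decides the phase diagram at every point of the critical line with $J_3>0$. The
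magnet jumps to a helix before its stiffness vanishes, and it keeps a finite
fraction of its classical moment. A spin liquid between the two states requires
a sufficiently small spin.

\appendix

\section{Derivation of the scaling equations}

We use the background field method \cite{polyakov}. We replace $\n$ by
$\n\sqrt{1-\xi^2}+\xi$, where $\n$ is now slow and $\xi\perp\n$ is fast. The
covariant derivative is defined by
$\partial_i\xi=D_i\xi-(e_i\cdot\xi)\n$, and it satisfies
\begin{equation}
[D_x,D_y]\xi=e_x(e_y\cdot\xi)-e_y(e_x\cdot\xi).\label{curv}
\end{equation}
We keep only logarithmic divergences. The power divergent terms shift the
{\em QCP} and the ground state energy. To second order in $\xi$,
\begin{equation}
\delta G_{ij}=e_i\cdot D_j\xi+e_j\cdot D_i\xi
+\left[D_i\xi\cdot D_j\xi+(e_i\cdot\xi)(e_j\cdot\xi)-G_{ij}\xi^2\right].
\label{dG}
\end{equation}
The same formula holds for $(\partial_\tau\n)^2$. The average of $\xi_a\xi_b$
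over the shell is $\delta_{ab}\,ds$, so its last two terms give
$(Z\chi)'=-Z\chi$.

For the other couplings a static background is enough. With $\Pi_i=-iD_i$, we
will bring the second order part of $rt+W+Q$ to the form $\xi\cdot{\cal O}\xi$,
where
\begin{equation}
{\cal O}=\epsilon(\Pi)+\Pi_iB^{ij}\Pi_j+C .
\end{equation}
Here $\epsilon(\Pi)$ is symmetrically ordered, and $B^{ij}=B^{ji}$ and $C$ are
$2\times2$ matrices of second and fourth order in the gradients. We count $r$ as
second order. We drop terms with a single $D\xi$, whose coefficients are of third
order. Their antisymmetric part is traceless and their symmetric part contributes
a total derivative.

{\em Bilinear terms.} Write $\epsilon(k)=\epsilon_{ijkl}k_ik_jk_kk_l$ with a
totally symmetric tensor. The second order part of $W$ is
$\epsilon_{ijkl}\,\partial_i\partial_j\xi\cdot\partial_k\partial_l\xi
-\xi^2\,\n\cdot\epsilon(-i\partial)\n$, where
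\[
\partial_i\partial_j\xi=D_iD_j\xi-e_i(e_j\cdot\xi)
-\n\left[e_i\cdot D_j\xi+e_j\cdot D_i\xi+(D_ie_j)\cdot\xi\right].
\]
The square of the part along $\n$ contains
$4\epsilon_{ijkl}(e_k\cdot D_i\xi)(e_l\cdot D_j\xi)$. After an integration by
parts, the cross term of the perpendicular part gives the same expression with
coefficient 2. So $W$ contributes $6\epsilon_{ijkl}e_ke_l^T$ to $B^{ij}$. Up to
total derivatives, the terms without $D\xi$ contribute $W-2W=-W$ to $\tr C$.

{\em Quartic terms.} Let $\sigma^0$ be the unit matrix, $\sigma^1={\rm diag}(1,-1)$,
and $\sigma^2$ the matrix with ones off the diagonal. Then $d_a=\tr\sigma^aG$,
with $d_0=t$, and
\[
Q=\sum_a\lambda_ad_a^2,\qquad
\lambda_0=U+X-\alpha,\quad\lambda_1=-X,\quad\lambda_2=V-\gamma-X .
\]
Define $\Sigma_{ij}=\sum_a\lambda_ad_a\sigma^a_{ij}$. The second order part of
$Q$ is the sum of two pieces. The first is $2\Sigma_{ij}$ times the bracket in
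(\ref{dG}), and it contributes $-2Q$ to $\tr C$. The second is
$4\sum_a\lambda_a(\sigma^a_{ik}\,e_k\cdot D_i\xi)^2$. Its part which is
antisymmetric in the two derivative indices equals
$4\sum_a\lambda_a\det\sigma^a\;w\;\n\cdot(D_x\xi\times D_y\xi)$. By
(\ref{curv}), an integration by parts replaces $\n\cdot(D_x\xi\times D_y\xi)$ by
$w\xi^2/2$.

Collecting all the terms, we have for a unit vector $\vec k$
\begin{eqnarray}
\tr C&=&-rt-W-2Q+4(\lambda_0-\lambda_1-\lambda_2)w^2,\\
B&\equiv&B^{ij}k_ik_j=A_{kl}\,e_ke_l^T+2\Sigma+r,\\
\Sigma&\equiv&\Sigma_{ij}k_ik_j=\lambda_0t+\lambda_1c_1d_1+\lambda_2c_2d_2 .
\end{eqnarray}
The matrix $A$ is half the Hessian of $\epsilon$ plus
$4\sum_a\lambda_a(\sigma^ak)(\sigma^ak)^T$. Half the Hessian is
$(4\alpha+2\gamma)\sigma^0+2(\alpha-\gamma)c_1\sigma^1
+2(\alpha+2\gamma)c_2\sigma^2$, and therefore
\begin{equation}
\tfrac12A=(\alpha+U+V-X)\sigma^0+(U-V+X)c_1\sigma^1
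+(U+V+X+\gamma)c_2\sigma^2 .
\end{equation}

{\em The logarithm.} The zero point energy is
$(S/2\sqrt\chi)\,{\rm Tr}\,{\cal O}^{1/2}$. At fourth order in the gradients we
need the first order in $C$, the second order in $B$, and the effect of the
commutator $[\Pi_x,\Pi_y]$, whose eigenvalues are $\pm iw$. The last is given by
the Wigner--Kirkwood expansion \cite{wigner}. For each of the two components it
replaces $f(\epsilon)$ by $f-(w^2H/24)\,d^2f/d\epsilon^2$ under the momentum
integral, where
\[
H=\det\frac{\partial^2\epsilon}{\partial k_i\partial k_j}
=48\left(2\alpha\beta-\alpha^2c_1^2-\beta^2c_2^2\right)
\]
on the unit circle. The total derivatives in $k$ which are omitted here carry no
logarithm. Taking $f=\sqrt\epsilon$ and using (\ref{g}), we find
\begin{equation}
\frac1Z\left[Z(rt+W+Q)\right]'=\tr C
-\left\langle\frac{\tr B^2}{4\epsilon}\right\rangle
+\frac{w^2}{24}\left\langle\frac H\epsilon\right\rangle .\label{master}
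\end{equation}
Since $\det G=w^2$, we have $\tr(AG)^2=(\tr AG)^2-2w^2\det A$, and
\begin{eqnarray*}
\tfrac14\tr B^2&=&(L+r/2)^2+(\Sigma+r/2)^2-\tfrac12w^2\det A,\\
L&=&\tfrac12\tr AG+\Sigma=(2U+V)t+(U-V)c_1d_1+(U+2V)c_2d_2 .
\end{eqnarray*}
Averages which are odd in $c_1$ or in $c_2$ vanish.

We now compare coefficients in (\ref{master}). Second derivatives of $\n$ appear
only through $W$. This gives $Z'=-Z$, with $\alpha$, $\gamma$ and $\chi$ fixed.
The term $rt$ gives equation (\ref{r}). In the remaining terms we eliminate
$t^2$, so that
\[
Q=(U-\alpha)d_1^2+(U+V-\beta)d_2^2+4\lambda_0w^2 .
\]
With the abbreviation $T=M[(2U+V)^2+\lambda_0^2]$, the three coefficients give
\begin{eqnarray*}
U'&=&\alpha-U-T-P\left[(U-V)^2+\lambda_1^2\right],\\
(U+V)'&=&\beta-U-V-T-R\left[(U+2V)^2+\lambda_2^2\right],\\
(U+X)'&=&2X+\gamma-V-T+Y,
\end{eqnarray*}
where
\begin{eqnarray*}
2Y&=&M(\alpha+U+V-X)^2-P(U-V+X)^2-R(U+V+X+\gamma)^2\\
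&&+\,2\alpha\beta M-\alpha^2P-\beta^2R .
\end{eqnarray*}
Using $M=P+R$ and (\ref{sum}), this reduces to
\[
Y=\alpha-\gamma+U+V-X+2\alpha\gamma P+2PU(V-X)-2R(U+V)(\gamma+X).
\]
Subtracting the equation for $U'$ from the other two, we obtain equations
(\ref{U})--(\ref{X}).

\section{Spin waves of the helical state}

We write $\n=(\cos\psi\cos(qx+\phi),\cos\psi\sin(qx+\phi),\sin\psi)$. To second
order,
\[
t=q^2+2q\,\partial_x\phi+(\nabla\phi)^2+(\nabla\psi)^2-q^2\psi^2 .
\]
To first order, $d_2=2q\,\partial_y\phi$, $w=q\,\partial_y\psi$,
$h_0=(\nabla^2\phi,\nabla^2\psi+q^2\psi)$ and
$h_2=2\partial_x\partial_y(\phi,\psi)$. Equation (\ref{squares}) then gives the
frequencies $\omega^2=S^2\Omega/\chi$, with
\begin{eqnarray}
\Omega_\phi&=&\epsilon(k)+4Uq^2k_x^2+4Vq^2k_y^2+(r+2Uq^2)k^2,\\
\Omega_\psi&=&\alpha(k^2-q^2)^2+4\gamma k_x^2k_y^2+4Xq^2k_y^2
+(r+2Uq^2)(k^2-q^2).
\end{eqnarray}
The last term in each line is proportional to $d{\cal E}/dq$ and vanishes in
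equilibrium. When the running of $U$ is included, the coefficient of $k_x^2$ in
$\Omega_\phi$ becomes $\kappa=(ZS^2)^{-1}d^2{\cal E}/dq^2$, which is not negative
at a minimum. For a simple zero, $\kappa=bg_*q_c^2$ at the transition. By the
Proposition both branches are stable.

The modes with $k\lesssim q$ reduce the moment by a fraction of order
$g\sqrt\alpha\int d^2k\,\Omega^{-1/2}$. Since $X>0$, the frequency of the $\psi$
branch vanishes only at $\vec k=(\pm q,0)$, and it does so linearly. Its integral
converges. For $\gamma>0$ we have
$\Omega_\phi\ge\alpha k_x^4+4Vq^2k_y^2$ with $V>0$, and this integral converges
uniformly in $\kappa$. The fraction is then $O(1/S)$. For $\gamma=0$ the $\phi$
integral is of order $\ln(\alpha q^2/\kappa)$. The zero of $U$ is simple in that
case (appendix C), so the fraction is $O(\ln S/S)$.

These frequencies also provide a check of appendix A. For $r=0$ they read
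\begin{eqnarray*}
\Omega_\phi&=&\epsilon+2q^2k^2\left[2U+V+(U-V)c_1\right],\\
\Omega_\psi&=&\epsilon+2q^2k^2\left[U+X-\alpha-Xc_1\right]+(\alpha-2U)q^4 .
\end{eqnarray*}
Expanding $\frac12\sum(\omega_\phi+\omega_\psi)$ to order $q^4$ reproduces
equation (\ref{U}).

\section{The isotropic point}

At $J_3=J_1/8$ we have $\gamma=V=0$. In units where $\alpha=1$, $P=R=1/2$ and
\begin{eqnarray}
U'&=&U+2X-\tfrac{11}2U^2-2UX-\tfrac32X^2,\\
X'&=&X+2U+\tfrac12(U^2+X^2)-2UX .
\end{eqnarray}
In the variables $\eta_1=4(U-1)+8X$ and $\eta_2=-4X$ these equations become
\begin{eqnarray*}
-8\eta_1'&=&9\eta_1^2+24\eta_1\eta_2+13\eta_2^2+32\eta_1+48\eta_2-16,\\
-8\eta_2'&=&\eta_1^2+8\eta_1\eta_2+13\eta_2^2+24\eta_1+56\eta_2+80,
\end{eqnarray*}
and equation (\ref{r}) becomes $-4r'/r=3\eta_1+5\eta_2+8$. They coincide with the
known results for the rotationally invariant model, equations (2.26)--(2.28) of
Ref.~\cite{yan} at $N=3$.

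To see that the zero of $U$ is simple, consider the part of the quadrant
$U,X\ge0$ where $U+2X\ge1$ and $3U+X\ge3/2$. It contains the initial point
$(U,X)=(1,0)$. On its two slanted edges,
\begin{eqnarray*}
(U+2X)'&=&\tfrac12+6X-\tfrac{13}2X^2>0\qquad
(U=1-2X,\;\;0\le X\le\tfrac3{10}),\\
(3U+X)'&=&\tfrac32+8U-28U^2>0\qquad
(X=\tfrac32-3U,\;\;0\le U\le\tfrac25).
\end{eqnarray*}
The trajectory cannot leave through them, so it reaches $U=0$ with $X\ge3/2$.
There $b=\frac32X^2-2X\ge3/8$. By continuity, the zero is also simple for $J_3$
close to $J_1/8$.

\begin{thebibliography}{99}
\bibitem{chandra} P. Chandra and B. Dou\c{c}ot, Phys. Rev. B {\bf 38}, 9335
(1988).
\bibitem{ioffe} L. B. Ioffe and A. I. Larkin, Int. J. Mod. Phys. B {\bf 2}, 203
(1988).
\bibitem{moreo} A. Moreo, E. Dagotto, T. Jolicoeur and J. Riera, Phys. Rev. B
{\bf 42}, 6283 (1990).
\bibitem{chubukov} A. Chubukov, Phys. Rev. B {\bf 44}, 392 (1991).
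\bibitem{ferrer} J. Ferrer, Phys. Rev. B {\bf 47}, 8769 (1993);
arXiv:cond-mat/9209009.
\bibitem{capriotti} L. Capriotti and S. Sachdev, Phys. Rev. Lett. {\bf 93},
257206 (2004).
\bibitem{kharkov} Y. A. Kharkov, J. Oitmaa and O. P. Sushkov, Phys. Rev. B
{\bf 98}, 144420 (2018).
\bibitem{obrien} M. C. O'Brien and E. Fradkin, arXiv:2606.00211.
\bibitem{schmoll} P. Schmoll, J. Naumann, R. Losada, J. Eisert and Y. Iqbal,
arXiv:2612.29354.
\bibitem{kruger} F. Kr\"uger and S. Scheidl, arXiv:cond-mat/0601231.
\bibitem{balents} L. Balents and O. A. Starykh, Phys. Rev. Lett. {\bf 116},
177201 (2016).
\bibitem{anagnostopoulos} K. Anagnostopoulos, K. Farakos, P. Pasipoularides and
A. Tsapalis, arXiv:1007.0355.
\bibitem{yan} Z. Yan, arXiv:2210.04950, section 2.3, and references 19 and 20
therein.
\bibitem{cw} S. Coleman and E. Weinberg, Phys. Rev. D {\bf 7}, 1888 (1973);
E. Gildener and S. Weinberg, Phys. Rev. D {\bf 13}, 3333 (1976).
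\bibitem{haldane} F. D. M. Haldane, Phys. Rev. Lett. {\bf 61}, 1029 (1988).
\bibitem{chn} S. Chakravarty, B. I. Halperin and D. R. Nelson, Phys. Rev. B
{\bf 39}, 2344 (1989).
\bibitem{liu} W.-Y. Liu, D. Poilblanc, S.-S. Gong, W.-Q. Chen and Z.-C. Gu,
Phys. Rev. B {\bf 109}, 235116 (2024).
\bibitem{polyakov} A. M. Polyakov, Phys. Lett. B {\bf 59}, 79 (1975).
\bibitem{wigner} E. Wigner, Phys. Rev. {\bf 40}, 749 (1932); J. G. Kirkwood,
Phys. Rev. {\bf 44}, 31 (1933).
\end{thebibliography}

\end{document}
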